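# Inertial Shortcuts to Erasure: The Least Work to Reset a Bit at Any Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least work needed to erase a bit in finite time is known for overdamped memories, but has remained open for memories with inertia. For underdamped Langevin dynamics, we show that the heat released under any time-dependent potential is bounded below by an optimal transport cost in two coordinates: position and local entropy. We then construct exactly solvable counterdiabatic protocols whose forces depend only on position and time. For a fair bit stored in two flat wells and left at the bath temperature, the bound and the protocols meet at every mass $m$, friction $\gamma$, and feasible duration $\tau$. The least work is $k_BT\ln2/[1-m\ln2/(\gamma\tau)]+\gamma\mathcal D^2/\tau$, where $\mathcal D$ is the Wasserstein distance between the initial and final position distributions. Such erasure is impossible for $\tau\le(m/\gamma)\ln2$. Optimizing the friction leaves the cost $k_BT\ln2\,[1+\mathcal D/(v_T\tau)]^2$, where $v_T$ is the thermal speed. Both expressions are lower bounds for every symmetric double well. We also find the least work at strong damping for convex wells and any bit bias, including the exact first correction in the mass, and at weak damping for a fair bit in wells of general shape.

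## I. Introduction

Resetting a memory costs energy. If the memory state changes from $Y_0$ to $Y_\tau$ at temperature $T$, Landauer's Principle [1] gives:

$$\langle W\rangle\ge k_BT\ln2\,\big(\mathrm H[Y_0]-\mathrm H[Y_\tau]\big),\tag{1}$$

with $\mathrm H$ the Shannon entropy in bits. Equality requires infinite time.

Boyd, Patra, Jarzynski, and Crutchfield [2] used counterdiabatic control to erase a bit in any finite time $\tau$. For an overdamped particle in a double well of size $L$, their protocols cost:

$$\langle W\rangle=k_BT\ln2\,\big(\mathrm H[Y_0]-\mathrm H[Y_\tau]\big)+\frac{L^2}{\tau}F_1F_2.\tag{2}$$

The factor $F_1$ tracks the lifetime of the stored bit and $F_2$ depends on the schedule of the bit bias. Equation (2) is the cost of one family of protocols. The overdamped minimum over all protocols is due to Aurell et al. [3]:

$$\langle W\rangle_{\min}=k_BT\ln2\,\big(\mathrm H[Y_0]-\mathrm H[Y_\tau]\big)+\frac{\gamma\mathcal D^2}{\tau}.\tag{3}$$

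Here $\gamma$ is the friction coefficient, and $\mathcal D^2$ is the least mean-square displacement that carries the initial position distribution to the final one. This cost stays finite for infinitely long-lived bits. It has since been optimized over final microstates [4] and extended to multibit operations [5].

Much less is known when the particle has a mass $m$, as it does in mechanical memories [6, 7]. Equation (3) remains a lower bound [8, 9], but in general no protocol attains it [9]. Optimal control has been studied near the overdamped limit [10] and, for a related cost, by machine learning [11]. Single wells have been solved at weak damping [12, 13]. Experiments show that an underdamped memory warms during erasure, which raises the cost [6, 7]. Recently, Barros et al. [14] compared learned protocols with a thought-experiment estimate and noted that the optimal dependence of work on duration is still open.

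Here we solve this problem under full control of the potential for a memory with flat wells. Our lower bound treats local entropy as a second coordinate to be transported. Our protocols cut the distribution into thin cells and drive each one counterdiabatically at its own temperature. For a fair bit the two agree, giving:

$$\boxed{\;\langle W\rangle_{\min}=\frac{k_BT\ln2}{1-\dfrac{m\ln2}{\gamma\tau}}+\frac{\gamma\mathcal D^2}{\tau}\;},\qquad \tau>\frac m\gamma\ln2.\tag{4}$$

No expansion in mass, friction, or speed is involved. For any other symmetric double well, the right side is a lower bound.

Equation (4) adds mass to the tradeoffs of Eqs. (2) and (3). It implies a shortest erasure time, an optimal friction, and a cost that no choice of friction removes. The same methods give the minimum for curved wells in the limits of strong and weak damping.

## II. Thermodynamic Computing with Inertia

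### A. Memory States

We use two kinds of storage landscape. A *smooth double well* is an even confining potential, such as the quartic of Ref. [2]. Its memory states are $x\le0$ and $x>0$.

*Partitioned wells* are the intervals $[0,\sigma]$ and $[L,L+\sigma]$, with $L\ge\sigma$, each closed by thin reflecting partitions. The potential is $k_BT\,U(x/\sigma)$ in the first, its translate in the second, and zero elsewhere. The function $U$ is smooth on $[0,1]$. We call the wells *flat* if $U=0$ and *convex* if $U$ is convex. Partitioned wells store a bit forever.

A metastable distribution with bias $b$ gives weights $b$ and $1-b$ to the left and right states and is Maxwell-Boltzmann within each. *Erasure* takes a bias $0<b<1$ to bias $1$. A *fair* bit has $b=1/2$. As in Ref. [2], the final distribution must be metastable, so that the memory is ready for reuse. Section IV E relaxes this requirement.

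Write $\rho_t(x,v)$ for the phase-space density, $n_t(x)$ for its position marginal, and $S[\rho]=-\int\rho\ln\rho$. A change of bias leaves the mean energy unchanged and removes the entropy:

$$\Delta S\equiv S[\rho_0]-S[\rho_\tau]=\ln2\,\big(\mathrm H[Y_0]-\mathrm H[Y_\tau]\big).\tag{5}$$

### B. Underdamped Fokker-Planck Dynamics

Let $\Gamma=\gamma/m$ and $v_T=\sqrt{k_BT/m}$. The density obeys:

$$\partial_t\rho=-v\,\partial_x\rho+\frac{\partial_xV}{m}\,\partial_v\rho+\Gamma\,\partial_v(v\rho)+\Gamma v_T^2\,\partial_v^2\rho.\tag{6}$$

A *protocol* is a potential $V(x,t)$ that is smooth between finitely many thin reflecting partitions. The partitions may be inserted, moved, and removed. We also allow finitely many quenches and kicks $v\to v+K(x)$, which appear even in the optimal translation of a harmonic trap [15]. There is no feedback and no velocity-dependent control, and $T$ and $\gamma$ are constant. As usual, we take $\rho$ to be smooth between partitions and kicks, to decay at large $|v|$, and to have finite entropy and second moments.

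The mean heat released and the mean work are [16]:

$$\langle Q\rangle=\gamma\int_0^\tau dt\,\big(\langle v^2\rangle-v_T^2\big),\qquad\langle W\rangle=\Delta E+\langle Q\rangle.\tag{7}$$

We define $\langle Q\rangle_{\min}$ as the least limiting heat over sequences of protocols whose final densities approach the target in $L^1$ and in mean energy. For a change of bias, $\langle W\rangle_{\min}=\langle Q\rangle_{\min}$.

Two dimensionless numbers measure inertia:

$$\epsilon=\frac{m}{\gamma\tau},\qquad q=\frac{\sqrt{mk_BT}}{\gamma\sigma}.\tag{8}$$

The first compares the velocity relaxation time with the duration. The second is the quality factor of a well of width $\sigma$.

## III. Heat Production During Inertial Protocols

We first bound the heat from below for arbitrary endpoints. We then construct protocols that bound it from above.

### A. Entropy as a Coordinate

Draw a point $(x,v,\Lambda)$ uniformly from the region $0<\Lambda<\rho_t(x,v)$, as in slice sampling [17]. Define the *local entropy* $s=-\ln\Lambda$. This is $-\ln\rho_t(x,v)$ plus an independent unit exponential variable, so $\langle s\rangle=S[\rho_t]+1$.

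Let $\nu_t$ be the joint distribution of $(x,s)$. A force shifts velocities at fixed $x$ and carries the value of $\rho$ along unchanged. The potential therefore drops out of the equation of motion for $\nu_t$. Appendix A shows that this equation is a continuity equation with a flow $\dot x=u$, $\dot s=-w$, where $w<\Gamma$, and that:

$$\frac{d\langle Q\rangle}{dt}\ge\int d\nu_t\left[\gamma u^2+k_BT\,\frac{w}{1-w/\Gamma}\right].\tag{9}$$

The first term is drag. The second is the price of removing entropy at rate $w$. It diverges at $w=\Gamma$, the rate at which friction contracts phase space.

### B. A Transport Bound on Heat

Define the increasing convex function:

$$\Phi(\delta)=\frac{\delta}{1-\epsilon\delta}\quad\text{for }\delta<1/\epsilon,\qquad\Phi(\delta)=+\infty\quad\text{otherwise}.\tag{10}$$

Integrating Eq. (9) along the flow, Appendix A proves that for any initial and final densities:

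$$\langle Q\rangle_{\min}\ge\min_\pi\int d\pi\left[\frac{\gamma(x'-x)^2}{\tau}+k_BT\,\Phi(s-s')\right].\tag{11}$$

The minimum runs over all couplings $\pi$, that is, all joint distributions of $(x,s)\sim\nu_0$ and $(x',s')\sim\nu_\tau$.

Every coupling has $\langle(x'-x)^2\rangle\ge\mathcal D^2$ and $\langle s-s'\rangle=\Delta S$. Jensen's inequality then gives a weaker, explicit form:

$$\langle Q\rangle_{\min}\ge\frac{\gamma\mathcal D^2}{\tau}+k_BT\,\Phi(\Delta S).\tag{12}$$

This exceeds the bound of Ref. [9] by $k_BT\epsilon\,\Delta S^2/(1-\epsilon\Delta S)$. Hence the overdamped minimum cannot even be approached when $m>0$ and $\Delta S\ne0$.

With Eq. (5), it covers every change of bias considered in Ref. [2]. Its entropy term is close in spirit to the bounds on currents in Ref. [18]. Section IV C needs the full strength of Eq. (11).

### C. Counterdiabatic Control of a Cell

Consider a cell between two partitions, with center $c(t)$ and with its width scaled by $r(t)$. Let $y=(x-c)/r$, and let $f(y)$ be a fixed positive profile. Inside the cell, apply $V=V^Q+V^{CD}$ with:

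$$\begin{aligned}V^Q&=-k_B\theta(t)\ln f(y),\\V^{CD}&=-(m\ddot c+\gamma\dot c)(x-c)-\frac{m\ddot r+\gamma\dot r}{2r}(x-c)^2.\end{aligned}\tag{13}$$

Jumps in $\dot c$ or $\dot r$ are implemented by kicks. Let $M_\theta$ be the Maxwellian at temperature $\theta$. Appendix B verifies that:

$$\rho_t(x,v)=\frac{f(y)}{r}\,M_\theta(v-\dot c-\dot ry)\tag{14}$$

solves Eq. (6) exactly, including the reflections, provided that:

$$\frac{d}{dt}\ln\big(r\sqrt\theta\big)=-\Gamma\left(1-\frac T\theta\right).\tag{15}$$

This adapts scale-invariant counterdiabatic driving [19] and underdamped swift equilibration [20] to a single cell.

By Eq. (15), a cell sheds entropy only while it is hotter than the bath. An efficient schedule heats the cell by a quick compression, compresses it exponentially at constant $\theta$, and cools it by a quick expansion. The same schedule is optimal for a weakly damped single well [12, 13].

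### D. Efficient Protocols

One cell cannot minimize both terms of Eq. (12). The drag term requires widths that change linearly in time, while the entropy term requires the schedule just described. Many thin cells resolve the conflict. Their centers move at constant speed, their widths follow the thermal schedule, and empty gaps take up the difference.

Suppose that both endpoints have velocity distribution $M_T$. Suppose also that $n_0$ and $n_\tau$ are supported on finitely many closed bounded intervals, on which they are smooth and positive. Let $\phi$ be the increasing map carrying $n_0$ to $n_\tau$. It gives the unique coupling with mean-square displacement $\mathcal D^2$ [21]. Define the *local compression*:

$$\kappa(x)=-\ln\phi'(x)=\ln\frac{n_\tau(\phi(x))}{n_0(x)}.$$

Its average over $n_0$ is $\langle\kappa\rangle=\Delta S$.

If $0\le\kappa(x)\le\kappa_{\max}<1/\epsilon$, Appendix B shows that the cells never collide and computes their heat. Together with Eq. (12), the result is:

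$$k_BT\,\Phi(\langle\kappa\rangle)\;\le\;\langle Q\rangle_{\min}-\frac{\gamma\mathcal D^2}{\tau}\;\le\;k_BT\,\langle\Phi(\kappa)\rangle.\tag{16}$$

The two sides coincide whenever the compression is uniform.

## IV. Optimal Erasure

### A. Exact Cost of Perfect Erasure

For a fair bit in flat wells, $\phi(x)=x/2$ on the left well and $\phi(x)=(x-L+\sigma)/2$ on the right. Thus $\kappa=\ln2$ everywhere and:

$$\mathcal D^2=\frac{L^2}{2}-\frac{L\sigma}{4}+\frac{\sigma^2}{12}.\tag{17}$$

Equation (16) now proves Eq. (4). For $\tau\le(m/\gamma)\ln2$, Eq. (12) shows that no finite work suffices.

Every protocol in the minimizing sequence ends exactly in the target distribution, so its error probability is zero. With $N$ cells per well, its work exceeds Eq. (4) by $O(1/N)$.

### B. Optimal Friction

Equation (3) suggests that lowering the friction always helps. In Eq. (4), lower friction also forces the memory to run hotter.

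Take any change of bias with $\Delta S>0$. Finite work requires $\gamma=(1+a)\,m\Delta S/\tau$ for some $a>0$. With $\chi=\mathcal D/(v_T\tau)$, the right side of Eq. (12) becomes:

$$k_BT\,\Delta S\left(1+\chi^2+\frac1a+a\chi^2\right).$$

This is least at $a=1/\chi$. So, for every friction coefficient:

$$\langle W\rangle\ge k_BT\,\Delta S\left(1+\frac{\mathcal D}{v_T\tau}\right)^2.\tag{18}$$

For a fair bit in flat wells the bound is sharp, and the optimal friction is:

$$\gamma^*=m\ln2\left(\frac1\tau+\frac{v_T}{\mathcal D}\right).\tag{19}$$

An intermediate optimal damping was noted for a particular protocol in Ref. [7]. Equation (18) constrains all protocols: approaching Landauer's bound requires $\tau$ to be much longer than the thermal transit time $\mathcal D/v_T$.

### C. Biased Bits and Strong Damping

Equation (16) applies to erasure from any bias in convex wells. To see this, let $I(p)$ be the single-well density at its $p$th quantile. Since $I'=-U'/\sigma$ is nonincreasing, $I$ is concave. The map $\phi$ sends quantile $p$ of the left well to $bp$, and quantile $p$ of the right well to $b+(1-b)p$. Therefore:

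$$e^{\kappa}=\frac{I(bp)}{b\,I(p)}\qquad\text{or}\qquad e^{\kappa}=\frac{I\big(b+(1-b)p\big)}{(1-b)\,I(p)}.$$

Both ratios are bounded, and concavity makes both at least $1$.

The compression is now nonuniform, so the two sides of Eq. (16) differ. Appendix C uses Eq. (11) to show that the *upper* side is exact at strong damping. Fix $U$, $b$, and $L/\sigma$. Then:

$$\langle W\rangle_{\min}=\frac{\gamma\mathcal D^2}{\tau}+k_BT\,\big[\langle\Phi(\kappa)\rangle+\epsilon\,o(1)\big]\qquad\text{as }q\to0,\tag{20}$$

uniformly over $0<\epsilon\le\epsilon_1$, for any $\epsilon_1<1/\kappa_{\max}$.

Sending $m\to0$ gives the exact first inertial correction to Eq. (3):

$$\langle W\rangle_{\min}=k_BT\,\Delta S+\frac{\gamma\mathcal D^2}{\tau}+\frac{mk_BT}{\gamma\tau}\langle\kappa^2\rangle+o(m).\tag{21}$$

For flat wells, $\langle\kappa^2\rangle=b\ln^2b+(1-b)\ln^2(1-b)$. Landauer's term is the mean of the bit's surprisal, and the inertial term is its second moment.

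Equation (11) also shows that a strong bias does not evade the time threshold. A finite cost requires a coupling with $\Lambda'<e^{\Gamma\tau}\Lambda$, and hence:

$$\Pr(\Lambda<\lambda)\le\Pr(\Lambda'<e^{\Gamma\tau}\lambda).$$

For partitioned wells with occupied length $\ell$, as $\lambda\to0$:

$$\Pr(\Lambda<\lambda)=\int\min(\rho,\lambda)\,dx\,dv\sim2\ell v_T\lambda\sqrt{2\ln(1/\lambda)}.$$

Erasure halves $\ell$, so $e^{\Gamma\tau}\ge2$. Thus $\tau\ge(m/\gamma)\ln2$ is necessary for every $0<b<1$, however small the bit's Shannon entropy.

### D. Weak Damping

At weak damping the *lower* side of Eq. (16) is exact for a fair bit, and convexity is not needed. Every cell can be compressed by the same factor of two. The cells from the two wells are then interleaved in a brief ballistic flight, passing through each other as in momentum computing [22].

We take $q\to\infty$ by sending $\sigma\to0$ at fixed $m$, $\gamma$, $T$, and $\tau>(m/\gamma)\ln2$. In this subsection, the final errors in $L^1$ and in mean energy need only vanish in that limit. Appendix D shows that, for partitioned wells of any shape, the least limiting work is:

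$$\frac{k_BT\ln2}{1-\epsilon\ln2}+\frac{\gamma L^2}{2\tau}.\tag{22}$$

The result also holds for a smooth double well $k_BT\,U(x/\sigma)$, with $U$ any even confining polynomial. This includes the quartic of Ref. [2]. There the well separation shrinks with $\sigma$, so the second term is absent.

### E. Erasure That Ends Hot

Suppose we require only that the particle end in the left well. The time threshold then disappears, since entropy may stay behind in the velocity.

Take a fair bit in flat wells and write the final kinetic temperature as $4Te^{-2\delta}$. A uniform position and a Gaussian velocity maximize the final entropy, so $\Delta S\ge\delta$. Also, $\Delta E=k_BT(2e^{-2\delta}-\tfrac12)$ and $\mathcal D^2\ge(L-\sigma)^2/2$. Equations (7) and (12) give, for all $\tau>0$:

$$\begin{aligned}\langle W\rangle&\ge k_BT\,G(\epsilon)+\frac{\gamma(L-\sigma)^2}{2\tau},\\G(\epsilon)&=\min_\delta\left[\Phi(\delta)+2e^{-2\delta}-\tfrac12\right].\end{aligned}\tag{23}$$

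The minimizer solves $e^\delta=2(1-\epsilon\delta)$. Appendix B shows that Eq. (23) is sharp as $\sigma\to0$.

Barros et al. [14] proposed an estimate of this form for harmonic wells, switching by hand between an isothermal and an adiabatic constant. For narrow flat wells, $G$ is the exact crossover. It runs from $\ln2$ at $\epsilon\to0$ to $3/2$ at $\epsilon\to\infty$. The latter is the flat-well counterpart of the adiabatic cost $k_BT$ of Ref. [7].

## V. Conclusion

With inertia, a computation must transport entropy as well as position, and entropy can leave only at a bounded rate. We expressed this as the transport bound of Eq. (11). Counterdiabatic control of thin cells meets the bound in three settings: a fair bit in flat wells at any damping, any bit in convex wells at strong damping, and a fair bit in general wells at weak damping.

Several questions remain. For curved wells at intermediate damping we have bounds but no closed form. For imperfect erasure, which expands part of the distribution, we have only the lower bounds. Our protocols also use ideal partitions and kicks, and we have not determined the extra cost of limiting the force. The lower bounds hold under any such limit.

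For the flat-well memory, the least work separates into three parts:

$$\langle W\rangle_{\min}=k_BT\ln2+\frac{\gamma\mathcal D^2}{\tau}+\frac{k_BT\ln^22}{\gamma\tau/m-\ln2}.$$

The first is Landauer's cost. The second is the drag already present in overdamped erasure. The third is the cost of running the memory hot enough to expel one bit of entropy in the time allowed.

## Appendix A: Proof of the Transport Bound

The proof has three steps. It uses the level-set description of kinetic formulations [23], a Cauchy-Schwarz step from rearrangement theory [24], and the dynamical view of transport [25].

**Continuity equation.** At fixed $x$, $t$, and $\lambda>0$, define:

$$A=\int_{\rho>\lambda}dv,\qquad u=\frac1A\int_{\rho>\lambda}v\,dv,\qquad J=\sum_{v:\,\rho=\lambda}|\partial_v\rho|.$$

The density of $(x,\Lambda)$ is $A(x,\lambda)$. Let $\psi(x,\lambda)$ be smooth, with compact support in $\lambda>0$, and set $\Psi(x,z)=\int_0^z\psi(x,\lambda)\,d\lambda$. Then:

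$$\int\psi A\,dx\,d\lambda=\int\Psi(x,\rho)\,dx\,dv.$$

The time derivative of this is $\int\psi(x,\rho)\,\partial_t\rho\,dx\,dv$. After integration by parts, the four terms of Eq. (6) contribute as follows.

- Streaming gives $\int v\,\Psi_x(x,\rho)\,dx\,dv=\int\psi_x\,uA\,dx\,d\lambda$.
- The force gives a total $v$-derivative, which integrates to zero.
- Friction gives $\Gamma\int(\rho\psi-\Psi)\,dx\,dv=\Gamma\int\lambda\psi_\lambda A\,dx\,d\lambda$.
- Noise gives $-\Gamma v_T^2\int\psi_\lambda(x,\rho)(\partial_v\rho)^2dx\,dv=-\Gamma v_T^2\int\psi_\lambda J\,dx\,d\lambda$.

Each side of a partition at $X(t)$ adds a term $\pm\int(v-\dot X)\Psi(X,\rho)\,dv$. It vanishes, because reflection makes $\rho$ even in $v-\dot X$ there. Kicks, quenches, and the insertion or removal of partitions leave $A$ unchanged. Hence:

$$\frac{d}{dt}\int\psi A=\int\big(u\,\psi_x+w\lambda\,\psi_\lambda\big)A,\qquad w=\Gamma\left(1-\frac{v_T^2J}{\lambda A}\right).\tag{A1}$$

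Since $\lambda\partial_\lambda=-\partial_s$, this is the weak continuity equation for $\nu_t$ with flow $(u,-w)$.

**Kinetic energy.** Among sets with length $A$ and centroid $u$, an interval has the least second moment. Therefore:

$$\int v^2\rho\,dv=\int d\lambda\int_{\rho>\lambda}v^2dv\ge\int d\lambda\left(Au^2+\frac{A^3}{12}\right).\tag{A2}$$

By Sard's theorem, almost every level $0<\lambda<\max_v\rho$ is regular. Such a level has finitely many roots, at least two, and $|\partial_\lambda A|=\sum1/|\partial_v\rho|$. The Cauchy-Schwarz inequality gives $J\,|\partial_\lambda A|\ge4$.

Since $A$ is nonincreasing, $A(\lambda)^3\ge\int_\lambda^\infty3A^2|\partial_\lambda A|\,d\lambda'$. Integrating over $\lambda$:

$$\int\frac{A^3}{12}\,d\lambda\ge\int\frac{\lambda A^2|\partial_\lambda A|}{4}\,d\lambda\ge\int\frac{\lambda A^2}{J}\,d\lambda=\int\frac{v_T^2A}{1-w/\Gamma}\,d\lambda.\tag{A3}$$

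Insert Eqs. (A2) and (A3) into Eq. (7) and use $\gamma v_T^2=\Gamma k_BT$. This gives Eq. (9).

**Integration along the flow.** We use the superposition principle [26]. It states that if a weakly continuous family of probability measures solves a continuity equation whose speed is integrable over space and time, then the family gives the marginals of a random integral curve of the flow.

Here $\int|u|\,d\nu_t\le\langle|v|\rangle$ and $\int|w|\,d\nu_t\le\Gamma(1+v_T^2\mathcal I)$, where:

$$\mathcal I=\int\frac{J}{\lambda}\,dx\,d\lambda=\int\frac{(\partial_v\rho)^2}{\rho}\,dx\,dv.$$

Equation (6) gives $\dot S=\Gamma(v_T^2\mathcal I-1)$. Finite entropy thus makes $\mathcal I$ integrable in time, and the principle applies.

On a curve from $(x,s)$ to $(x',s')$, Jensen's inequality gives:

$$\int_0^\tau u^2dt\ge\frac{(x'-x)^2}{\tau},\qquad\int_0^\tau\frac{w\,dt}{1-w/\Gamma}\ge\Phi(s-s').$$

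The endpoints of the random curve couple $\nu_0$ to $\nu_\tau$. Averaging proves the bound of Eq. (11) for each protocol.

Finally, $L^1$ convergence of $\rho_\tau$ implies total-variation convergence of $\nu_\tau$. The cost in Eq. (11) is lower semicontinuous and bounded below. For such costs an optimal coupling exists, and the optimal value is lower semicontinuous in the marginals [21]. The bound therefore passes to $\langle Q\rangle_{\min}$.

## Appendix B: Cell Protocols

**Exact solution.** Set $\tilde v=v-\dot c-\dot ry$. Under Eq. (13), the Langevin equation becomes:

$$\begin{aligned}dy&=\frac{\tilde v}{r}\,dt,\\d\tilde v&=\left[\frac{k_B\theta}{mr}\frac{f'(y)}{f(y)}-\Big(\Gamma+\frac{\dot r}{r}\Big)\tilde v\right]dt+\sqrt{2\Gamma}\,v_T\,dB,\end{aligned}$$

with $B$ a Wiener process. Reflections send $\tilde v\to-\tilde v$, and the kicks leave $(y,\tilde v)$ unchanged.

On the density $f(y)M_\theta(\tilde v)$, streaming contributes $-\tilde vf'M_\theta/r$ and the $f'/f$ force contributes the opposite. What remains is a linear drift with noise. It keeps $\tilde v$ Gaussian, with:

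$$\dot\theta=-2(\Gamma+\dot r/r)\,\theta+2\Gamma T.$$

This is Eq. (15). The density is even in $\tilde v$, so it satisfies the boundary conditions. By Eq. (7), the heat rate conditioned on the cell is:

$$\gamma\big\langle(\dot c+\dot ry)^2\big\rangle+\Gamma k_B(\theta-T).\tag{B1}$$

**Schedule.** Cut the support of $n_0$ into intervals $I_k$ of width at most $h$, on each of which $\phi$ is smooth. The image $I_k'=\phi(I_k)$ is narrower by a factor $e^{-\kappa_k}$. By the mean value theorem, $\kappa_k$ is a value of $\kappa$ on $I_k$.

Give cell $k$ the profile of $n_0$ on $I_k$. Move its center at constant speed from the midpoint of $I_k$ to that of $I_k'$.

Let $z=t/\tau$ and fix $0<\alpha<\min\{\tfrac12,\tfrac\epsilon2,1-\epsilon\kappa_{\max}\}$. Define a trapezoid of unit area and its integral:

$$\eta(z)=\frac{\min\{z/\alpha,\,1,\,(1-z)/\alpha\}}{1-\alpha},\qquad\Xi(z)=\int_0^z\eta.$$

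Choose:

$$\theta=\frac{T}{1-\epsilon\kappa_k\eta},\qquad r=\sqrt{1-\epsilon\kappa_k\eta}\;e^{-\kappa_k\Xi}.\tag{B2}$$

These satisfy Eq. (15), with $\theta(0)=\theta(\tau)=T$, $r(0)=1$, and $r(\tau)=e^{-\kappa_k}$.

**No collisions.** First, $\epsilon\eta/2+\Xi\ge z$ in each of three ranges:

- For $z\le\alpha$, we have $\epsilon\eta/2\ge\alpha\eta\ge z$.
- For $\alpha\le z\le1-\alpha$, we have $\Xi\ge z-\alpha/2$ and $\epsilon\eta/2\ge\alpha$.
- For $z\ge1-\alpha$, we have $1-\Xi=(1-z)^2/[2\alpha(1-\alpha)]\le1-z$.

Since $\kappa_k\ge0$ and the exponential is convex:

$$r\le e^{-\kappa_k(\epsilon\eta/2+\Xi)}\le e^{-\kappa_kz}\le1-z+ze^{-\kappa_k}.$$

So cell $k$ stays inside the interpolated interval $(1-z)I_k+zI_k'$. These intervals have disjoint interiors, because the $I_k$ and the $I_k'$ lie in the same order.

**Heat.** Integrating Eq. (B1):

$$Q_k=\gamma\int_0^\tau\big\langle(\dot c+\dot ry)^2\big\rangle\,dt+k_BT\int_0^1\frac{\kappa_k\eta\,dz}{1-\epsilon\kappa_k\eta}.\tag{B3}$$

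At fixed $\alpha$, $\dot r$ is bounded uniformly in $k$ and $h$. Also $|y|\le h/2$, and $\tau\dot c=\phi(x)-x+O(h)$ on $I_k$. Averaged over cells, the first term therefore tends to $\gamma\mathcal D^2/\tau$ as $h\to0$. The second tends to $k_BT\langle\Phi(\kappa)\rangle+O(\alpha)$.

The final velocity distribution is exactly $M_T$. The final position density on $I_k'$ is the affine image of $n_0$ on $I_k$, and its ratio to $n_\tau$ tends uniformly to $1$. Taking $h\to0$ and then $\alpha\to0$ proves the upper bound in Eq. (16).

For flat wells $\phi$ is affine on each well, so the final state is exact for every $h$. There $\langle y\rangle=0$, the cell average of $(\tau\dot c)^2$ is at most $\mathcal D^2$, and $\int\dot r^2dt=O(1/\alpha)$. The excess work is thus $O(\alpha+h^2/\alpha)$. Choosing $h=\sigma/N$ and $\alpha\propto1/N$ makes it $O(1/N)$.

**Hot final states.** Let $\delta$ be the minimizer in Eq. (23). Use one cell per well, and send the two cells to the two halves of the left well. Let $1/\theta$ be constant except for linear ramps of duration $\alpha\tau$ at each end, with:

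$$\theta(0)=T,\qquad\theta(\tau)=4Te^{-2\delta},\qquad\Gamma\int_0^\tau(1-T/\theta)\,dt=\delta.$$

Equation (15) then gives $r(\tau)=1/2$.

The centers are a distance $\sigma/2+(L-\sigma/2)(1-z)$ apart. The half-widths sum to $\sigma r\le\sigma/2+C_\alpha\sigma(1-z)$, with $C_\alpha$ independent of $\sigma$. So the cells do not collide when $\sigma$ is small.

As $\sigma\to0$, the drag in Eq. (B1) integrates to $\gamma L^2/(2\tau)$. As $\alpha\to0$, the plateau temperature tends to $T/(1-\epsilon\delta)$ and the thermal term integrates to $k_BT\Phi(\delta)$. Adding $\Delta E$ gives equality in Eq. (23) in the limit.

## Appendix C: Strong-Damping Limit

When displacement is much more expensive than entropy removal, an optimal coupling must first optimize displacement. We make this precise following the argument that links Brenier and Knothe transport in Ref. [27].

Write $\Phi(\delta)=\delta+\epsilon\,\Omega_\epsilon(\delta)$. The function $\Omega_\epsilon(\delta)=\delta^2/(1-\epsilon\delta)$, taken infinite for $\epsilon\delta\ge1$, is nonnegative and convex. Define:

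$$\mathcal E=\frac{\langle W\rangle_{\min}-k_BT\Delta S-\gamma\mathcal D^2/\tau}{\epsilon\,k_BT}.$$

Let $\pi$ be optimal in Eq. (11). Since $\gamma\sigma^2/\tau=\epsilon k_BT/q^2$, Eqs. (11) and (16) give:

$$\frac{\langle(x'-x)^2\rangle_\pi-\mathcal D^2}{q^2\sigma^2}+\langle\Omega_\epsilon(s-s')\rangle_\pi\le\mathcal E\le\langle\Omega_\epsilon(\kappa)\rangle.\tag{C1}$$

Measure $x$ in units of $\sigma$ and $v$ in units of $v_T$. This shifts $s$ and $s'$ equally and makes $\nu_0$ and $\nu_\tau$ independent of $q$ and $\epsilon$.

Take any sequence with $q_j\to0$ and $\epsilon_j\to\epsilon_0\in[0,\epsilon_1]$. The optimal couplings $\pi_j$ have fixed marginals, so a subsequence converges weakly to a coupling $\pi_*$.

Both terms on the left of Eq. (C1) are nonnegative, and the right side is bounded. Hence $\langle(x'-x)^2\rangle_{\pi_j}\to\mathcal D^2$. Positions are bounded, so $\pi_*$ attains $\mathcal D^2$. By uniqueness, $x'=\phi(x)$ almost surely under $\pi_*$.

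At both endpoints, $\langle s\,|\,x\rangle=-\ln n(x)+\text{const}$, with the same constant. Since $\phi$ is injective, conditioning on $x$ is the same as conditioning on $x'$. Thus $\langle s-s'\,|\,x\rangle_{\pi_*}=\kappa(x)$.

For each cutoff $K$, the function $\min(\Omega_\epsilon(\delta),K)$ is bounded and jointly continuous in $(\epsilon,\delta)$. Pass to the weak limit, send $K\to\infty$, and apply Jensen's inequality at fixed $x$:

$$\liminf_j\mathcal E_j\ge\langle\Omega_{\epsilon_0}(s-s')\rangle_{\pi_*}\ge\langle\Omega_{\epsilon_0}(\kappa)\rangle.$$

This matches the right side of Eq. (C1). The sequence was arbitrary, so Eq. (20) holds uniformly.

## Appendix D: Weak-Damping Limit

**Lower bound.** For partitioned wells, probability $\tfrac12-o(1)$ must travel at least $L-\sigma$. The drag term in Eq. (11) is therefore at least $\gamma L^2/(2\tau)-o(1)$. For a smooth double well we bound it by zero.

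In scaled units, the final law of $s$ converges to that of the target. By lower semicontinuity and Jensen's inequality, the entropy term is at least $k_BT\Phi(\ln2)-o(1)$.

**Cells.** For partitioned wells, cut the left well into $N$ cells $I_k$ of equal width $h$. Pair each with its translate in the right well.

For a smooth double well, cut $[-R\sigma,0]$ in the same way and pair each cell with its mirror image. Leave the tails $|x|>R\sigma$ in equilibrium behind fixed partitions, where they release no heat.

**Compression.** Fix small $\beta,\zeta>0$ and let $t_f=\zeta\sigma/v_T$. In time $\tau-t_f$, use the schedule of Appendix B to compress every cell to width $(1-\beta)h/2$. For partitioned wells, also translate the right-hand cells by $-(L-\sigma)$. All other centers stay fixed.

The order of the cells is preserved, so none collide. By Eq. (B3), the heat tends to Eq. (22) as $\sigma\to0$, followed by $\alpha,\beta\to0$ and $R\to\infty$.

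**Interleaving.** It remains to center the two members of pair $k$ in the two halves of $I_k$. This requires displacements $|d_j|\le C\sigma$, with $C$ independent of $\sigma$ and $\zeta$.

Remove all partitions and the potential. Kick cell $j$ by $K_j=\Gamma d_j/(1-e^{-\Gamma t_f})$ and wait for time $t_f$. Then kick by $-K_je^{-\Gamma t_f}$ all points within $\beta h/8$ of that cell's destination interval. These regions are disjoint and lie at least $\beta h/8$ from the tails. Finally, restore the storage landscape.

The free Langevin equation is linear. So a particle starting at $x$ in cell $j$ arrives at $x+d_j+Z$ with velocity $K_je^{-\Gamma t_f}+v^\circ$. The pair $(Z,v^\circ)$ is centered Gaussian and independent of $x$, with $v^\circ\sim M_T$ and $\langle Z^2\rangle\le(v_Tt_f)^2=\zeta^2\sigma^2$. Tail particles behave the same way, with $d=K=0$.

For small $\sigma$ we have $|K_j|\le2Cv_T/\zeta$. The heat released in flight is then at most $4C^2\gamma v_T\sigma/\zeta$, which vanishes with $\sigma$.

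**Final state.** The second kick cancels the first unless $|Z|\ge\beta h/8$. This event has probability $p\le2e^{-c_0/\zeta^2}$, where $c_0=(\beta h/\sigma)^2/128$. It changes the density by at most $2p$ in $L^1$. It changes the kinetic energy by $k_BT\,O(p/\zeta^2+\sqrt p/\zeta)$.

Let $n^*$ be the density of $x+d_j$. The displacement $Z$ adds an $L^1$ error of at most $\langle\|n^*(\cdot-Z)-n^*\|_1\rangle$. All these errors vanish as $\zeta\to0$, uniformly in small $\sigma$. So does the effect of $Z$ on the potential energy, since $U$ is bounded or polynomial.

Each compressed cell has density $2/(1-\beta)$ times its original density. A pair of cells covers a fraction $1-\beta$ of $I_k$. By continuity of the well's density, $n^*$ approaches the target in $L^1$ and in potential energy as $N\to\infty$ and $\beta\to0$, followed by $R\to\infty$.

We take $\sigma\to0$ first, then $\zeta,\alpha\to0$, and then these last limits. A diagonal choice of parameters gives a family of protocols attaining Eq. (22).
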